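\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[noadjust]{cite}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sh}[1]{\mathcal{#1}}
\def\CC{\mathbb{C}}
\def\bL{\mathbf{\Lambda}}
\def\bR{\mathbf{R}}
\def\fm{\mathfrak{m}}
\def\fL{\mathfrak{L}}
\def\M{\mathsf{M}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ch}{CC}
\DeclareMathOperator{\tr}{tr}
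\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\DT}{DT}

\title[Degree zero DT theory of non-commutative threefolds]{Degree zero Donaldson--Thomas theory of non-commutative Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a non-commutative version of the degree zero MNOP formula, for sheaves of Calabi--Yau-3 algebras finite over their centers. No local model is assumed. The Ext-quivers of such an algebra are symmetric outside a finite set. Away from this set, we show that the BPS invariants are periodic in the class of a point, and that the exponent of the MacMahon function is computed by Hochschild homology. The main ingredient is a structure theorem: at any point with symmetric quiver, the algebra deforms to one which is Azumaya apart from finitely many copies of the non-commutative conifold.
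\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{MNOP}, Maulik, Nekrasov, Okounkov and Pandharipande conjectured that the degree zero Donaldson--Thomas series of a Calabi--Yau threefold $X$ is $M(-t)^{\chi(X)}$, where $M(t)=\prod_{m\geq1}(1-t^m)^{-m}$ is the MacMahon function. This was proved in \cite{BF08,LP09,Li06}. Szendr\H{o}i \cite{Sze08} then found a product formula, proved by Young \cite{You09}, for the non-commutative conifold. Similar formulas are now known for various quotient singularities (\cite{You10,GJ09,Moz11,MR21}), small toric resolutions (\cite{Nag12}), some non-toric flops (\cite{DM17,vG}) and some quantized threefolds (\cite{CMPS}). Each of these computations starts from an explicit quiver with potential or from a commutative resolution. Joyce and Song \cite[\S7.5.5]{JS12} trace the product form in their examples to two facts: the Euler form vanishes, and the BPS invariants turn out to be very simple.

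The purpose of this paper is to show that for algebras finite over their centers, the first fact implies the second. We work with the Calabi--Yau-3 pairs $(X,\sh A)$ of Liu \cite{Liu19}, where $\sh A$ is a sheaf of non-commutative algebras on a smooth projective threefold $X$. The degree zero series is
\[
Z^{\sh A}(t)=\sum_{m\geq0}\DT^m(\sh A)\,t^m,\qquad \DT^m(\sh A)=\chi\big(\Hilb^m(\sh A),\nu\big).
\]
Liu \cite{Liu20} studied it for the generic quantum Fermat quintic by finding explicit local models. For a general pair no list of local models is available. The Brauer class of $\sh A$ may also be non-trivial on the punctured neighborhood of a point, so that the usual construction of a commutative resolution as a fine moduli space does not apply.

Let $Y$ be the spectrum of the center of $\sh A$, assumed connected, and let $n^2$ be the rank of $\sh A$ over $Y$. Let $\Sigma\subset Y$ be the set of points where the Ext-quiver of the simple modules is not symmetric. It is always finite. We write $Z_y$ for the contribution of the modules supported at $y$, and $\chi(\sh A)=\sum_i(-1)^i\dim\HH_i(\sh A)$. In Section~\ref{sec:hh} we define a local index $\varepsilon:Y\to\mathbb Z$ whose integral is $\chi(\sh A)$.

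\begin{theorem}[= Theorem~\ref{thm:global}]\label{intro:global}
For any projective Calabi--Yau-3 pair,
\[
Z^{\sh A}(-t)=M(t^n)^{\,n\left(\chi(\sh A)-\sum_{y\in\Sigma}\varepsilon(y)\right)}\prod_{n\nmid m}(1-t^m)^{m\Omega_m}\prod_{y\in\Sigma}Z_y(-t),
\]
where the $\Omega_m$ are integers depending only on $\pm m$ modulo $n$.
\end{theorem}

If $\Sigma$ is empty, the whole series is therefore determined by $\chi(\sh A)$ and the invariants $\DT^m(\sh A)$ with $m\leq n/2$. For $\sh A=\sh O_X$ we recover the MNOP formula.

Theorem~\ref{intro:global} comes from a local statement, which does not need projectivity. Let $\Omega_y(\gamma)$ be the BPS invariant of the modules at $y$ with dimension vector $\gamma$, and let $\delta$ be the dimension vector of a general point.

\begin{theorem}[= Theorem~\ref{thm:local}]\label{intro:local}
Suppose the quiver at $y$ is symmetric. Then
\[
\Omega_y(j\delta)=-\varepsilon(y),\qquad \Omega_y(\gamma+\delta)=\Omega_y(\gamma)
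\]
for all $j\geq1$ and $\gamma>0$, and $\Omega_y(\delta-\gamma)=\Omega_y(\gamma)$ for $0<\gamma<\delta$. Moreover $\Omega_y(\gamma)=0$ unless $j\delta\leq\gamma<(j+1)\delta$ for some $j$.
\end{theorem}

This is the pattern of the BPS invariants of the conifold, and the next result explains why.

\begin{theorem}[= Theorem~\ref{thm:generic}]\label{intro:generic}
For any $y\in Y$, after extending the ground field, the completion of $\sh A$ at $y$ has a deformation which is finite over its center and has the following property. At every closed point of the generic fiber, the algebra is Azumaya, or Morita equivalent to the conifold algebra, or has a quiver without loops and $2$-cycles. If the quiver at $y$ is symmetric, the last case does not occur.
\end{theorem}

Vafa and Witten \cite{VW95} observed that deformations of an orbifold with discrete torsion leave conifold points behind. Douglas and Fiol \cite{DF} recovered such points for $\CC^3/(\mathbb Z/n)^2$ by deforming a potential. Theorem~\ref{intro:generic} shows that this is a general phenomenon.

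Computing BPS invariants by deforming to rigid objects is a familiar method for flopping curves and finite-dimensional Jacobi algebras (\cite{BKL01,HT18,Pan26}). There the moduli spaces are proper. Ours are not, and their weighted Euler characteristics do change under deformation. We control the change by a one-parameter family of Lagrangian cycles, based on the descriptions of vanishing cycles and Behrend functions in \cite{Gin86,Beh09} and on a theorem of Meinhardt and Reineke \cite{MR19}. The only explicit computations we use are the known ones for the conifold and for $\CC^2/G\times\CC$.

We do not evaluate the finitely many factors $Z_y$ with $y\in\Sigma$, and we do not consider modules of positive dimension.

\subsection*{Notation}
The ground field is $\CC$, or an algebraically closed extension $k$ of the same cardinality. Constructible functions, Euler characteristics and Behrend functions $\nu$ are unchanged by such extensions. Modules are left modules. Reduced traces are denoted by $\tr$, and $\Tr_V$ is the trace on a module $V$. For dimension vectors, $\gamma<\gamma'$ means that $\gamma'-\gamma$ is non-negative and non-zero. Differentials of complete local rings are always continuous differentials.

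\section{Sheaves of Calabi--Yau algebras}\label{sec:orders}

Following \cite{Liu19}, a \emph{Calabi--Yau-3 pair} consists of a smooth threefold $X$ and a sheaf $\sh A$ of $\sh O_X$-algebras, locally free of finite rank and of finite global dimension, such that $\sh A\cong\sh Hom_{\sh O_X}(\sh A,\omega_X)$ as bimodules. We allow $X$ to be quasi-projective. Let $g:Y\to X$ be the spectrum of the center.

\begin{definition}
A \emph{local CY3 order} over $k$ is an algebra $\Lambda$ of finite global dimension such that
\begin{enumerate}[(i)]
\item its center $(R,\fm)$ is a complete local normal Gorenstein domain of dimension $3$ with residue field $k$;
\item $\Lambda$ is a maximal Cohen--Macaulay $R$-module, generically a central simple algebra;
\item the reduced trace induces an isomorphism $\Lambda\cong\Hom_R(\Lambda,R)$.
\end{enumerate}
\end{definition}

We have $\Lambda=R\oplus\Lambda_0$, where $\Lambda_0=\ker(\tr)$. Over the regular locus $U\subset\Spec R$, the algebra is locally free with unit discriminant, hence Azumaya. Conversely, an Azumaya algebra of finite global dimension has regular center. So $U$ is the Azumaya locus.

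The completion $\Lambda$ of $\sh A$ at a point of $Y$ is a local CY3 order. Indeed, $Y$ is normal with rational singularities, and $\sh A$ is generically central simple (\cite{SVdB08}). The Calabi--Yau structure is given by a trace $\Lambda\to\omega_R$, which must be $\eta\cdot\tr$ for some $\eta\in\omega_R$. Taking central elements in $\Lambda\cong\Hom_R(\Lambda,\omega_R)$ shows that $\eta$ generates $\omega_R$.

\subsection{Quivers}
A local CY3 order is a Calabi--Yau-3 algebra (\cite{IR08}). Suppose it is basic, with primitive idempotents $e_i$. By Van den Bergh's theorem \cite{VdB15}, it is the completed Jacobi algebra $J(Q,W)$ of its Ext-quiver $Q$, for a formal potential $W$ whose terms have length at least $3$. We set
\[
\delta=(\delta_i)_i,\qquad\delta_i=\tr(e_i)>0.
\]
This is the dimension vector of the simple modules over $U$. The quiver is \emph{symmetric} if it has equally many arrows $i\to j$ and $j\to i$ for all $i,j$. By Serre duality, this means that the Euler form vanishes on modules of finite length.

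\begin{example}
The \emph{conifold algebra} has arrows $a_1,a_2:1\to2$ and $b_1,b_2:2\to1$, with relations $a_1b_ja_2=a_2b_ja_1$ and $b_1a_jb_2=b_2a_jb_1$. Its center is the ordinary double point, and $\delta=(1,1)$.
\end{example}

\subsection{Kleinian points}
We call $y\in Y$ \emph{Kleinian} if, \'etale locally at $y$, the algebra $\sh A$ is Morita equivalent to $\CC[x_1,x_2,x_3]\rtimes G$ at the origin, for a finite and possibly trivial group $G\subset\mathrm{SL}_2(\CC)$. The quiver at such a point is symmetric. For $G\neq1$ it is a doubled affine Dynkin diagram with a loop at each vertex, and $\delta$ is the minimal imaginary root.

\begin{lemma}\label{lem:kleinian}
All but finitely many points of $Y$ are Kleinian.
\end{lemma}

\begin{proof}
Since $Y$ is rational Gorenstein, outside a finite set it is \'etale locally $\CC^2/G\times\CC$ (\cite{Rei80} and Artin approximation). Take finitely many such charts. The reflexive pullback of $\sh A$ to the smooth cover of a chart is Azumaya in codimension one. So it is Azumaya wherever it is locally free, that is, outside a finite set.

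Near any remaining point, with stabilizer $G$, the pullback is $\sh O\otimes\End(V)$ for a projective representation $V$ of $G$, and $\sh A$ is the algebra of invariants. We may take $V$ linear because $H^2(G,\CC^*)=0$. Finite global dimension forces $V$ to contain every irreducible representation.
\end{proof}

\section{Generic deformations}\label{sec:def}

Let $\Lambda=J(Q,W)$ be a basic local CY3 order over $k$, and let $z=(z_1,z_2,z_3)$ be a system of parameters of $R$. We lift elements of $\Lambda$ to the completed path algebra without changing notation.

\subsection{Deformations finite over the center}
For a dimension vector $\gamma$, let $N_\gamma$ be the affine moduli variety of semisimple representations of $Q$, and let $\widehat N_\gamma$ be the spectrum of its completed local ring at the origin. Each element $b$ of the completed path algebra defines a function $\Tr b$ on $\widehat N_\gamma$.

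The locus $N^\circ\subset\widehat N_\delta$ of absolutely simple representations is regular and carries a universal Azumaya algebra $\sh B$. The critical scheme of $\Tr W$ in $N^\circ$ parameterizes simple $\Lambda$-modules of dimension vector $\delta$. By the Artin--Procesi theorem (\cite[\S13.7]{MR01}) it is $U$, and $\sh B|_U=\Lambda|_U$. In particular, the Hessian of $\Tr W$ is non-degenerate in the directions normal to $U$.

\begin{proposition}\label{prop:def}
For any $a\in\Lambda_0$, there is a potential $W_s=W+sa+O(s^2)$ over $k[[s]]$ with the following properties.
\begin{enumerate}[(a)]
\item The algebra $\bL=J(Q,W_s)$ is flat over $k[[s]]$. The reduced trace lifts to a map $\tr:\bL\to\bR$ onto the center, and $\bR/s\bR=R$.
\item If $\partial$ is any derivation of $k$, applied to the coefficients of $W_s$, then $\tr(\partial W_s)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
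Start with $W_s=W+sa$, and write $w_s=\Tr W_s$. Locally along $U$, choose vector fields $\xi_i$ on $N^\circ$ which give a basis of the normal bundle. The equations $\xi_iw_s=0$ define a flat formal deformation $U'$ of $U$, and the critical scheme of $w_s$ is that of $w_s|_{U'}$.

Suppose that these restrictions vanish modulo $s^m$. Then modulo $s^m$ the critical scheme is a flat deformation $U_m$ of $U$. The coefficient $r$ of $s^m$ in $w_s|_{U'}$ can be computed on any flat lift of $U_m$, because $dw_s$ vanishes on $U$. So it is independent of the choices, and $r\in\Gamma(U,\sh O)=R$. Subtracting $s^mr/\tr(1)$ from $W_s$ makes the restrictions vanish modulo $s^{m+1}$. For $m=1$ we have $r=\tr(a)=0$, so the linear term is not changed. In the limit we obtain $W_s$ such that all the $U_m$ are flat and $w_s|_{U_m}=0$.

There is a natural map from the exact sequence
\[
\Lambda\xrightarrow{s^m}\bL/s^{m+1}\to\bL/s^m\to0
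\]
to the exact sequence $0\to\Gamma(U,\sh B)\to\Gamma(U_{m+1},\sh B)\to\Gamma(U_m,\sh B)$. We have $\Lambda=\Gamma(U,\sh B)$ by reflexivity. By induction, $\bL$ is flat and $\bL/s^m=\Gamma(U_m,\sh B)$ for all $m$. The reduced trace of $\sh B$ now gives (a).

Both $w_s$ and $dw_s$ vanish on $U_m$, so $w_s$ lies in the square of its ideal. Hence $\partial w_s=\Tr(\partial W_s)$ vanishes on every $U_m$, which is (b).
\end{proof}

Lift $z$ to $\bR$. Then $\bL=\bR\oplus\bL_0$ is finite and free over $k[[z,s]]$. Since $s$ is a regular central element of the radical, $\bR$ is normal and Gorenstein, $\bL$ has finite global dimension, and its trace form is perfect.

Let $K$ be the algebraic closure of $k((s))$. By a \emph{point of the generic fiber} we mean a $k((s))$-algebra map $\bR[1/s]\to K$. Extending scalars to $K$ and completing at such a point gives a local CY3 order over $K$, which we call a \emph{fiber order}.

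\subsection{A Bertini theorem}

\begin{definition}
A local CY3 order $\Lambda'$ over $K$ is \emph{generic} if the following holds. Let $B=K[x,y]/(x^2,y^2)$, and let $V$ be a $\Lambda'\otimes B$-module, finite and free over $B$, with semisimple closed fiber. Then $\Tr_V(b)\in K$ for all $b\in\Lambda'_0$.
\end{definition}

This condition passes to the basic algebra $e\Lambda'e$, since both kinds of trace restrict.

Now let $\Lambda$ be defined over $\CC$. Choose $a_1,\ldots,a_N\in\Lambda_0$ spanning $\Lambda_0/(z)^3\Lambda_0$; any larger list will do as well. Extend scalars to the algebraic closure $k$ of $\CC(t_1,\ldots,t_N)$, and apply Proposition~\ref{prop:def} to $a=\sum t_ja_j$. We call the result a \emph{generic deformation} of $\Lambda$.

\begin{lemma}\label{lem:bertini}
All fiber orders of a generic deformation are generic.
\end{lemma}

\begin{proof}
Let $\partial_j=\partial/\partial t_j$, acting on the coefficients of Puiseux series. By Proposition~\ref{prop:def}(b), $\partial_jW_s=s\,\mathbf a_j$, where $\mathbf a_j\in\bL_0$ lifts $a_j$.

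Let $\Lambda'$ be a fiber order and $V$ a module as in the definition. The image of $\bL$ in $\End(V)$ is a finite $k[[s]]$-algebra. So $V$ is given by matrices $V_\alpha$ over $B$, one for each arrow $\alpha$ of $Q$, on which all our series converge. These matrices satisfy the relations $\partial W_s/\partial\alpha=0$. By the chain rule, when we differentiate $\Tr_V(W_s)\in B$, the terms involving derivatives of the $V_\alpha$ vanish. Thus
\[
(x\partial_x+y\partial_y)\Tr_V(W_s)=0,\qquad\partial_j\Tr_V(W_s)=s\Tr_V(\mathbf a_j).
\]
The first equation gives $\Tr_V(W_s)\in K$, and then the second gives $\Tr_V(\mathbf a_j)\in K$.

Let $p\in K^3$ be the value of $z$ at our point. Its entries have positive valuation, so the $\mathbf a_j$ span $\Lambda_0'/(z-p)^3\Lambda_0'$ by Nakayama's lemma. Finally $(z-p)^3$ kills $V$, because $(z-p)V\subset(x,y)V$.
\end{proof}

\begin{proposition}\label{prop:classify}
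Let $\Lambda'$ be a basic generic order. If its quiver has a loop, then $\Lambda'$ is commutative. If it has a $2$-cycle and no loop, then $\Lambda'$ is the completed conifold algebra.
\end{proposition}

\begin{proof}
Let $(R',\fm')$ be the center and $\mathfrak r$ the radical. Suppose $\phi\neq0$ is a linear functional on $\Lambda'$ vanishing on $1$ and on $\Lambda'_0$. Then $\phi=\psi\circ\tr$, and $\psi(r)\neq0$ for some $r\in\fm'$. Therefore
\begin{equation}\label{eqn:key}
\phi(re_i)=\tr(e_i)\,\psi(r)\neq0\quad\text{for every vertex }i.
\end{equation}

Suppose there is a loop at the vertex $1$, and let $\xi\neq0$ be a functional on the span of the loops there. Let $V$ be the module of rank one at this vertex on which a loop $\alpha$ acts by $x\,\xi(\alpha)$. It satisfies the relations, since they have length at least $2$. Apply \eqref{eqn:key} to the coefficient $\phi$ of $x$ in $\Tr_V$. It shows that there is only one vertex, and that $\xi$ does not vanish on the image of $\fm'$ in $\mathfrak r/\mathfrak r^2$. As $\xi$ was arbitrary, $\fm'$ surjects onto $\mathfrak r/\mathfrak r^2$, so $\Lambda'=R'$.

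Now suppose there are no loops, and there are $p\geq1$ arrows $a_i:1\to2$ and $q\geq1$ arrows $b_j:2\to1$. Consider the modules $V$ of rank one at these two vertices on which the $a_i$ act by multiples of $x$ and the $b_j$ by multiples of $y$. Each relation is a combination of paths of length at least $2$ between distinct vertices, so it holds on $V$. Applying \eqref{eqn:key} to the coefficient of $xy$ in $\Tr_V$ shows that there are no other vertices. In particular, all relations have length at least $3$.

Linear combinations of these coefficients realize every functional on $e_1\mathfrak re_1/e_1\mathfrak r^3e_1$, which has the basis $b_ja_i$. By \eqref{eqn:key}, $\fm'e_1$ surjects onto this space. Hence $e_1\Lambda'e_1=R'e_1$, and similarly $e_2\Lambda'e_2=R'e_2$. So $\Lambda'$ is generically the algebra of $2\times2$ matrices, and
\[
a_ib_ja_l=a_lb_ja_i,\qquad b_ja_ib_l=b_la_ib_j.
\]
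The first identities give $q\binom p2$ independent cubic relations from $1$ to $2$, while the potential provides at most $q$. Thus $p\leq2$, and similarly $q\leq2$. The three-dimensional ring $R'$ is generated by $pq$ elements, so $p=q=2$. Then $\Lambda'$ is a quotient of the completed conifold algebra. The latter is prime of dimension $3$, so they are equal.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $\bL$ be a generic deformation of a local CY3 order. Each fiber order is Azumaya, or Morita equivalent to the completed conifold algebra, or has a quiver without loops and $2$-cycles. If $Q$ is symmetric, the last case does not occur, and there are finitely many conifold points.
\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{lem:bertini} and Proposition~\ref{prop:classify}. Two simple modules over a fiber order have $\bL$-lattices over a finite extension of $k[[s]]$. The derived Hom between the lattices is a perfect complex over this ring, so its Euler characteristic can be computed at $s=0$. Hence if $Q$ is symmetric, so is the quiver of each fiber order. That quiver has an arrow, and therefore a loop or a $2$-cycle. The singular locus of $\bR[1/s]$ is then zero-dimensional, hence finite.
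\end{proof}

The two simple modules at a conifold point are also representations of $Q$. Their characters add up to the reduced trace, so their dimension vectors add up to $\delta$.

\section{The Hochschild cycle}\label{sec:hh}

\subsection{Lagrangian cycles}\label{sec:lag}
On a smooth variety $P$, the characteristic cycle $\Ch$ identifies constructible functions with conic Lagrangian cycles in $T^*P$ (\cite{Gin86,Ken90}). We normalize it so that it sends $(-1)^{\dim V}\mathrm{Eu}_V$ to the conormal variety $T_V^*$. We write $[P]$ for the zero section. If $P$ is projective, then $\int_P\varphi\,d\chi=\Ch(\varphi)\cdot[P]$.

Let $q:P\to P'$ be proper on the base of a Lagrangian cycle $L$. The cycle $q_*L$ is defined by refined pullback and proper pushforward along
\[
T^*P\longleftarrow P\times_{P'}T^*P'\longrightarrow T^*P'.
\]
It is a well-defined cycle because its support is isotropic, and $q_*\Ch(\varphi)=\Ch(q_*\varphi)$.

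We use the same definition over complete local rings, and in families over $k[[s]]$. By the standard compatibilities of intersection theory (\cite[Chapters 6 and 20]{Ful98}), $q_*$ is functorial and commutes with completion and with specialization. It also commutes with scaling, and with translation by the differential of a function on $P'$. Specializations of Lagrangian cycles are Lagrangian.

If $q$ is finite on $V$, then $q_*T_V^*$ is a positive multiple of $T^*_{q(V)}$ plus conormals of smaller subvarieties. If $q$ embeds $V$, it is exactly $T^*_{q(V)}$. Comparing two embeddings through their product, we see that the pushforward of conic cycles, expressed in terms of their bases, does not depend on the ambient smooth spaces. In particular, a constructible function on a variety has a characteristic cycle with respect to any embedding of a formal germ of that variety, compatibly with pushforward.

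\subsection{The local index}
For a Calabi--Yau-3 pair, consider the Hochschild cohomology relative to $X$,
\[
\sh H=\bigoplus_i\sh Ext^i_{\sh A\otimes_{\sh O_X}\sh A^{\mathrm{op}}}(\sh A,\sh A).
\]
Locally, $\sh A\otimes_{\sh O_X}\sh A^{\mathrm{op}}$ is the quotient of $\sh A\boxtimes\sh A^{\mathrm{op}}$ by the equations of the diagonal, which form a central regular sequence. The associated degree two operators make $\sh H$ a module over $\Sym T_X$. It is finitely generated by Gulliksen's argument \cite{Gul74}: the bimodule $\sh A$ has finite projective dimension over $\sh A\boxtimes\sh A^{\mathrm{op}}$, and each time we impose one equation, the cokernel of the new operator embeds in the previous Ext module. So the even and odd parts of $\sh H$ are coherent sheaves on $T^*X$.

\begin{definition}
The \emph{Hochschild cycle} is the codimension three cycle $h(\sh A)=[\sh H^{\mathrm{ev}}]-[\sh H^{\mathrm{odd}}]$. We use the same definition for a local CY3 order over $k[[z]]$, and for $\bL[1/s]$ over $k[[z,s]][1/s]$.
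\end{definition}

\begin{lemma}\label{lem:hres}
Suppose the algebra is derived equivalent, linearly over its center, to a crepant resolution $\widetilde Y$ of the center. Let $\rho:\widetilde Y\to X$ be the projection. Then $\sh H$ has isotropic support, and $h=\rho_*[\widetilde Y]$.
\end{lemma}

\begin{proof}
By Morita invariance, $\sh H$ is the derived Hochschild cohomology of $\widetilde Y$ over $X$. The relative tangent complex is $T_{\widetilde Y}\to\rho^*T_X$. So the Hochschild--Kostant--Rosenberg filtration computes $\sh H$ from $R\rho_*$ of the Koszul complex $\wedge^\bullet T_{\widetilde Y}\otimes\Sym\rho^*T_X$. This is the derived pullback of the zero section along $\rho^*T^*X\to T^*\widetilde Y$, and the cycle of its pushforward is $\rho_*[\widetilde Y]$.
\end{proof}

The lemma applies at Kleinian points, at conifold points, and to $\CC[x_1,x_2,x_3]\rtimes G$ for finite $G\subset\mathrm{SL}_3(\CC)$ (\cite{VdB04}). By Lemma~\ref{lem:kleinian}, $\sh H$ always has isotropic support, since cotangent fibers are Lagrangian. So $h(\sh A)$ is a conic Lagrangian cycle.

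\'Etale locally on $X$, the algebra $\sh A$ is a product of blocks indexed by the points of a fiber of $g$. We define $\varepsilon:Y\to\mathbb Z$ by requiring, block by block,
\[
h(\sh A)=\Ch(-g_*\varepsilon).
\]
At the points just listed, $\varepsilon(y)$ is the Euler characteristic of the fiber of the resolution over $y$, which is the number of simple modules at $y$.

\begin{proposition}\label{prop:index}
If $X$ is projective, then $\int_Y\varepsilon\,d\chi=\chi(\sh A)$.
\end{proposition}

\begin{proof}
The change of rings spectral sequence starts with $\wedge^pT_X\otimes\sh H^q$ and converges to $\sh Ext^{p+q}_{\sh A\boxtimes\sh A^{\mathrm{op}}}(\sh A,\sh A)$. Its first differential is the Koszul differential, so the next page is the derived restriction of $\sh H$ to the zero section. Hence
\[
-\int_Y\varepsilon\,d\chi=h(\sh A)\cdot[X]=\sum_i(-1)^i\dim\HH^i(\sh A).
\]
The right hand side is $-\chi(\sh A)$, because $\HH^i(\sh A)\cong\HH_{3-i}(\sh A)$.
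\end{proof}

\begin{lemma}\label{lem:hspec}
Let $\Lambda$ be the basic algebra of a completion of $\sh A$, and let $\bL$ be as in Proposition~\ref{prop:def}. Then $h(\bL[1/s])$ specializes to $h(\Lambda)$.
\end{lemma}

\begin{proof}
Let $\mathbf H$ be the Hochschild cohomology of $\bL$ over $k[[z,s]]$. There is a long exact sequence
\[
\cdots\to\mathbf H^i\xrightarrow{s}\mathbf H^i\to\sh H^i\to\mathbf H^{i+1}\to\cdots.
\]
Thus $\mathbf H/s\subset\sh H$, and $\mathbf H$ is finitely generated over the ring of operators by Nakayama's lemma. For each parity, the specialization of the cycle of $\mathbf H[1/s]$ is $[\mathrm{coker}\,s]-[\ker s]$. The alternating sum of these cycles is $h(\Lambda)$.
\end{proof}

\section{BPS invariants}\label{sec:bps}

Let $\M^m$ be the coarse moduli space of $\sh A$-modules $V$ whose length $|V|$ over $\sh O_X$ is $m$. Its points are the semisimple modules. Let $p:\Hilb^m(\sh A)\to\M^m$ be the Hilbert--Chow map. We define rational numbers $f(V)$ by the identity
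\begin{equation}\label{eqn:bps}
\sum_V(-1)^{|V|}\chi\big(p^{-1}(V),\nu\big)\,[V]=\prod_{V\neq0}\big(1-[V]\big)^{|V|f(V)}
\end{equation}
of formal sums of semisimple modules, where $[V][V']=[V\oplus V']$.

Take logarithms and apply M\"obius inversion. Since Behrend functions are multiplicative, we get
\begin{equation}\label{eqn:log}
f|_{\M^m}=\sum_\lambda c_\lambda\,q_{\lambda*}\nu_{H_\lambda}.
\end{equation}
Here $\lambda=(j;m_1,\ldots,m_l)$ runs over tuples of positive integers with $j\sum m_i=m$, and $c_\lambda\in\mathbb Q$ depends only on $\lambda$. The scheme $H_\lambda$ is $\prod_i\Hilb^{m_i}(\sh A)$, and the proper map $q_\lambda$ sends $(V_i)$ to the semisimplification of $\bigoplus_i V_i^{\oplus j}$. In particular, $f$ is constructible.

Formally locally, a Hilbert scheme is a product over the points of the support. So $f(V)=0$ unless $V$ is supported at a single point $y\in Y$. If $S_i$ are the simple modules at $y$, we define the \emph{BPS invariants}
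\[
\Omega_y(\gamma)=f\Big(\bigoplus_iS_i^{\oplus\gamma_i}\Big),
\]
and we put $|\gamma|=\sum_i\gamma_i|S_i|$. Note that $|\delta|=n$.

\begin{proposition}[\cite{BF08,Moz11,MMNS}]\label{prop:known}
At a Kleinian or conifold point, $\Omega_y(j\delta)$ is minus the number of simple modules. At a Kleinian point $\Omega_y(\gamma)=-1$ for positive real roots $\gamma$, and at a conifold point $\Omega_y(\gamma)=1$ for $\gamma=(j,j\pm1)$. All other BPS invariants at these points vanish.
\end{proposition}

The cited formulas are for the graded algebras. They agree with the contributions of the origin, which is the only fixed point of the contracting $\CC^*$-action on the moduli space of each dimension vector.

\begin{theorem}\label{thm:local}
Let $(X,\sh A)$ be a Calabi--Yau-3 pair, and suppose the quiver at $y$ is symmetric. Then all $\Omega_y(\gamma)$ are integers, and
\begin{enumerate}[(a)]
\item $\Omega_y(j\delta)=-\varepsilon(y)$ for all $j\geq1$;
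\item $\Omega_y(\gamma+\delta)=\Omega_y(\gamma)$ for $\gamma>0$, and $\Omega_y(\delta-\gamma)=\Omega_y(\gamma)$ for $0<\gamma<\delta$;
\item $\Omega_y(\gamma)=0$ unless $j\delta\leq\gamma<(j+1)\delta$ for some $j\geq0$;
\item if $y$ is an isolated singularity of $Y$ and $0<\gamma<\delta$, then $\Omega_y(\gamma)$ is the number of simple modules of dimension vector $\gamma$ at the conifold points of a generic deformation.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:local}}

We pass to an affine \'etale neighborhood of $g(y)$, with coordinates $z$, and to the block of $y$. We may assume that all other points are Kleinian, and that $\sh A$ is Morita equivalent to an algebra $A$ with idempotents $e_i$ whose completion is the basic order $\Lambda=J(Q,W)$. Every module of finite length then has a dimension vector for $Q$, and we write $\M_\gamma$ and $f_\gamma$ accordingly. The Hilbert schemes parameterize quotients of $\bigoplus_i(Ae_i)^{\oplus|S_i|}$.

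The proof has three steps. We express $f_\gamma$ as a limit of an effective Lagrangian cycle. We then interpolate between this limit and the one for a generic deformation. Finally we compare the two ends, separately for multiples of $\delta$ and for the other classes.

\subsection*{The supports}
At a point $y'\neq y$, write $\delta'$ for the point class, and $\bar\beta$ for the dimension vector for $Q$ of a module of class $\beta$. Then $\bar\delta'=\delta$. Every positive real root is $\beta+j\delta'$ with $0<\beta<\delta'$, and then $0<\bar\beta<\delta$. So Proposition~\ref{prop:known} gives the following descriptions.

If $\gamma=j\delta$, then $f_\gamma$ is supported on the image of the finite injective map $Y\to\M_\gamma$ given by the character $j\cdot\tr$. It equals $-\varepsilon$ away from $y$.

If $\gamma\notin\mathbb Z\delta$, then away from the origin $f_\gamma$ is $-1$ on the curve
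\[
\Gamma_\gamma=\{(y',\beta):\ y'\neq y,\ \beta\text{ a positive real root at }y',\ \bar\beta=\gamma\},
\]
and zero elsewhere. The maps $\beta\mapsto\beta+\delta'$ and $\beta\mapsto\delta'-\beta$ give bijections
\begin{equation}\label{eqn:bij}
\Gamma_\gamma\cong\Gamma_{\gamma+\delta}\quad(\gamma>0),\qquad\Gamma_\gamma\cong\Gamma_{\delta-\gamma}\quad(0<\gamma<\delta).
\end{equation}
These are birational maps over $Y$, so they identify the normalized branches at the origin. If $\tr(b)=0$, the first preserves the function $\Tr b$, and the second changes its sign.

A real root is not proportional to $\delta'$. So on each branch $\Tr b\not\equiv0$ for some $b\in A$ with $\tr(b)=0$, and then one of the functions $\Tr b$, $\Tr(z_ib)$ is non-constant. Up to \eqref{eqn:bij} there are finitely many branches. Adding these elements to the list $a_1,\ldots,a_N$, we fix a generic deformation
\[
W_s=W+sa+O(s^2)
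\]
for which $\Tr a$ is non-constant on every branch of every $\Gamma_\gamma$.

\subsection*{Characteristic cycles}
Fix $\gamma$ and an embedding $N_\gamma\subset\mathbb A^r$. Let $O$ be the completed local ring of $\mathbb A^r$ at the origin, and let $w_s\in O[[s]]$ extend $\Tr W_s$. The germ of $\M_\gamma$ is a closed subscheme of $\Spec O$. For a Lagrangian cycle $L$, write
\[
L^-=\lim_{c\to0}c\cdot L,\qquad L^+=\lim_{c\to\infty}c\cdot L,
\]
where $c$ scales the cotangent fibers. Thus $L^+$ is the normal cone of the intersection of $L$ with the zero section.

Formula \eqref{eqn:bps} also makes sense for the path algebra of $Q$, with framing vector $(|S_i|)_i$. As $Q$ is symmetric, the theorem of Meinhardt and Reineke \cite{MR19} applies. Together with their formula for framed moduli spaces, it says that the resulting function on $N_\gamma$ is the stalkwise Euler characteristic of the intersection complex if simple representations of dimension $\gamma$ exist, and is zero otherwise. Let $\fL$ be its characteristic cycle. It is \emph{effective}, being the cycle of a perverse sheaf. We put
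\[
L_0=(\fL+dw_0)^+,\qquad L_K=(\fL+dw_s)^+,
\]
where the second limit is taken over $O[[s]][1/s]$.

\begin{lemma}\label{lem:cc}
We have $L_0=\Ch(f_\gamma)$. The completion of $L_K$ at any $K$-point is the characteristic cycle of the function $f$ for the fiber orders, as given by Proposition~\ref{prop:known}.
\end{lemma}

\begin{proof}
Let $\widetilde H_\lambda$ be the analogue of $H_\lambda$ for the path algebra. It is smooth, and \eqref{eqn:log} gives $\fL=\sum c_\lambda q_{\lambda*}[\widetilde H_\lambda]$. By \S\ref{sec:lag},
\[
L_0=\sum_\lambda c_\lambda\,q_{\lambda*}\Big(\big([\widetilde H_\lambda]+d(w_0\circ q_\lambda)\big)^+\Big).
\]
The function $w_0\circ q_\lambda$ is $j$ times the sum of the functions $\Tr W$ on the factors. So its critical scheme is the base change of $H_\lambda$ to the germ of $\M_\gamma$, and the limit inside the sum is the normal cone of this scheme in $\widetilde H_\lambda$. The components of the cone are conormal varieties. By the definition of the Behrend function, the cone is $\Ch(\nu_{H_\lambda})$ (\cite{Beh09}). Now apply \eqref{eqn:log} again.

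The same argument works over the completion at a $K$-point. There the critical schemes are products of Hilbert schemes of fiber orders. By Theorem~\ref{thm:generic}, these orders are completions of the algebraic models in Proposition~\ref{prop:known}.
\end{proof}

\subsection*{Interpolation}
Let $L_\infty$ be the specialization of $L_K$ at $s=0$. For rational $\mu>0$, define the effective Lagrangian cycle
\[
L_\mu=\lim_{s\to0}s^{-\mu}(\fL+dw_s),
\]
after adjoining a root of $s$.

\begin{lemma}\label{lem:fan}
There are rational numbers $0<\mu_1<\dots<\mu_l$ such that $L_\mu$ is constant on each complementary interval. It equals $L_0$ on the first interval and $L_\infty$ on the last. For any rational $\mu>0$, its values immediately to the left and right of $\mu$ are $L_\mu^-$ and $L_\mu^+$.
\end{lemma}

\begin{proof}
We may treat each component of $\fL$ separately. Let $I\subset O[[s]][\xi_1,\ldots,\xi_r]$ be the ideal of its translate by $dw_s$. Give $O$, $s$ and $\xi_i$ the weights $0$, $1$ and $\mu$. Then $L_\mu$ is obtained from the ideal of lowest weight forms of $I$ by setting $s=1$.

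After homogenizing in $\xi$, we apply the theorem on Gr\"obner fans over power series rings (\cite{BT}; see also \cite{MaR}). It says that the initial ideals $\mathrm{in}_v(I)$ are constant on the relatively open cones of a finite rational fan, and that $\mathrm{in}_{v+cv'}(I)=\mathrm{in}_{v'}(\mathrm{in}_v(I))$ for small $c>0$. Taking forms of highest or lowest degree in $\xi$ gives the limits $L^-$ and $L^+$. For small $\mu$, we take initial forms first in $s$ and then in $\xi$, which gives $L_0$. For large $\mu$ the order is reversed, which gives $L_\infty$.
\end{proof}

The next lemma says that the two ends cannot differ at the origin alone.

\begin{lemma}\label{lem:defect}
Either $L_0=L_\infty$, or there is $d\geq1$ such that $L_0-L_\infty$ is a non-zero effective sum of conormals of $d$-dimensional subvarieties, plus a combination of conormals of smaller subvarieties.
\end{lemma}

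\begin{proof}
We have $L_0-L_\infty=\sum_i(L^-_{\mu_i}-L^+_{\mu_i})$, and only the non-conic components $L$ of the $L_{\mu_i}$ contribute. Let $V\subset\Spec O$ be the closure of the image of such a component. Then $\dim V\geq1$, since the only Lagrangian over the closed point is the cotangent fiber.

As $L$ is Lagrangian, its geometric generic fiber over $V$ is a union of translates of the conormal space. None of them passes through zero, for otherwise $L=T_V^*$. Hence $L^-$ contains $T_V^*$ with positive multiplicity and $L^+$ does not contain it. All other components of $L^\pm$ lie over smaller subvarieties. Since the $L_{\mu_i}$ are effective, we can take $d$ to be the largest dimension of such a $V$.
\end{proof}

By effectivity, $L_\mu$ and $L_\mu^-$ have the same base, which contains the base of $L_\mu^+$. So the bases can only shrink as $\mu$ grows, and they all lie in the base of $L_0$.

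\subsection*{Multiples of the point class}
Let $\gamma=j\delta$. The functions $\Tr(z_i)/\Tr(1)$, where the $z_i$ are lifted to $\bR$, extend to a map
\[
u:\Spec O[[s]]\to\Spec k[[z,s]].
\]
The cycles $L_0$ and $L_K$ lie over the image of $\Spec\bR$, on which $u$ is the finite projection. For $L_K$ this uses that the simple modules at a conifold point have dimension vectors strictly between $0$ and $\delta$.

On the generic fiber, $f_\gamma$ is $-1$ at Azumaya points and $-2$ at conifold points. So it is locally the pushforward of the constant function $-1$ on a small resolution. Lemmas~\ref{lem:cc} and~\ref{lem:hres} give $u_*L_K=h(\bL[1/s])$, and then Lemma~\ref{lem:hspec} gives
\[
u_*L_\infty=h(\Lambda)=\Ch(-g_*\varepsilon).
\]
On the other hand, $u_*L_0=\Ch(g_*f_\gamma)$, and $f_\gamma=-\varepsilon$ away from $y$. So $u_*(L_0-L_\infty)$ lies over the closed point. Since $u$ is finite on the base of $L_0$, this rules out the second case of Lemma~\ref{lem:defect}. Therefore $L_0=L_\infty$, and $f_\gamma=-\varepsilon$ at $y$ as well. This proves (a).

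\subsection*{The other classes}
Let $\gamma\notin\mathbb Z\delta$. Let $\kappa(\gamma)$ be the number of simple modules $S$ at conifold points of the generic fiber with $\gamma\in\underline{\dim}\,S+\mathbb Z_{\geq0}\delta$. By Lemma~\ref{lem:cc}, $L_K$ consists of $\kappa(\gamma)$ geometric cotangent fibers, so $L_\infty=\kappa(\gamma)T_0^*$.

Directly from the definition, $L_1=L_0+d\Tr a$. Since $\Tr a$ is non-constant on every branch of $\Gamma_\gamma$, this cycle meets the zero section only at the origin. So $L_1^+$ is $T_0^*$ times the intersection multiplicity. For $\mu>1$ all the cycles $L_\mu$ lie over the origin, hence are conic. Thus $L_1^+=L_\infty$, and the intersection multiplicity is $\kappa(\gamma)$.

For a normalized branch $\iota:C\to\M_\gamma$ of $\Gamma_\gamma$, let $\ord_C(a)$ be the vanishing order of $\Tr a-\Tr a(0)$ on $C$. If there are $b$ branches, then
\[
L_0=\Ch(f_\gamma)=\sum_C\iota_*[C]+\big(\Omega_y(\gamma)+b\big)T_0^*.
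\]
After translation by $d\Tr a$, the term $\iota_*[C]$ meets the zero section with multiplicity $\ord_C(a)-1$. We conclude that
\begin{equation}\label{eqn:count}
\Omega_y(\gamma)=\kappa(\gamma)-\sum_C\ord_C(a).
\end{equation}
In particular, $\Omega_y(\gamma)$ is an integer.

Both terms on the right are invariant under $\gamma\mapsto\gamma+\delta$, and under $\gamma\mapsto\delta-\gamma$ when $0<\gamma<\delta$. For the sum this follows from \eqref{eqn:bij}. For $\kappa$ it holds because the two dimension vectors at a conifold point add up to $\delta$. Both terms vanish unless $j\delta<\gamma<(j+1)\delta$ for some $j$. This proves (b) and (c). If $y$ is isolated, there are no branches, any generic deformation can be used, and we get (d).\qed

\section{Donaldson--Thomas invariants}

Now let $(X,\sh A)$ be projective with $Y$ connected. The set $\Sigma$ of points with non-symmetric quiver is finite by Lemma~\ref{lem:kleinian}. Let
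\[
Z_y(t)=\sum_{m\geq0}\chi\big(\Hilb^m(\sh A)_y,\nu_{\Hilb^m(\sh A)}\big)\,t^m,
\]
where $\Hilb^m(\sh A)_y$ is the locus of quotients supported at $y$.

\begin{theorem}\label{thm:global}
We have
\[
Z^{\sh A}(-t)=M(t^n)^{\,n\left(\chi(\sh A)-\sum_{y\in\Sigma}\varepsilon(y)\right)}\prod_{n\nmid m}(1-t^m)^{m\Omega_m}\prod_{y\in\Sigma}Z_y(-t),
\]
where the $\Omega_m$ are integers with $\Omega_{m+n}=\Omega_m$, and $\Omega_{n-m}=\Omega_m$ for $0<m<n$. If $Y$ has isolated singularities, these integers are non-negative.
\end{theorem}

\begin{proof}
Integration against $\chi$ is compatible with products and with pushforward. So we may integrate \eqref{eqn:bps}, replacing $[V]$ by $t^{|V|}$. Since $f$ is supported on modules concentrated at one point, this gives
\[
Z^{\sh A}(-t)=\prod_{m\geq1}(1-t^m)^{m\Omega_m}\prod_{y\in\Sigma}Z_y(-t),\qquad\Omega_m=\int_{Y\setminus\Sigma}\sum_{|\gamma|=m}\Omega_y(\gamma)\,d\chi.
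\]
If $m=jn$, then only $\gamma=j\delta$ contributes, by Theorem~\ref{thm:local}(c). Part (a) and Proposition~\ref{prop:index} give
\[
\Omega_{jn}=-\chi(\sh A)+\sum_{y\in\Sigma}\varepsilon(y),
\]
which yields the MacMahon factor. The other assertions follow from parts (b), (c) and (d).
\end{proof}

\begin{corollary}
Suppose the Euler form vanishes on $\sh A$-modules of finite length. Then $Z^{\sh A}$ is determined by $n$, $\chi(\sh A)$, and the invariants $\DT^m(\sh A)$ with $m\leq n/2$. If $n\leq3$ and $D=\DT^1(\sh A)$, then
\[
Z^{\sh A}(-t)=M(t)^{-D}\,M(t^n)^{\,n(\chi(\sh A)+D)}.
\]
\end{corollary}

\begin{proof}
Here $\Sigma$ is empty, and $\DT^1,\ldots,\DT^m$ determine $\Omega_1,\ldots,\Omega_m$. If $n\leq3$, then $\Omega_m=\Omega_1=D$ whenever $n\nmid m$.
\end{proof}

\begin{example}
Consider the quantum affine space with potential $x_1x_2x_3-q\,x_1x_3x_2$, where $q$ has order $n\geq2$. At the origin there is one simple module, and $\delta=n$. For $0<m<n$, the curve $\Gamma_m$ has three branches, one over each coordinate axis, and $\ord_C(a)=1$ on each of them. By \cite{CMPS}, $\Omega_y(m)=-1$. So \eqref{eqn:count} gives $\kappa(m)=2$, and a generic deformation has $n-1$ conifold points. This is the number found by Douglas and Fiol \cite{DF}.
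\end{example}

\begin{example}
A three-dimensional Sklyanin algebra at a torsion point is Calabi--Yau and finite over its center. At the origin its quiver has one vertex, so it is symmetric. By Theorem~\ref{thm:local}, the BPS invariants $\Omega_y(m)$ there depend only on $\pm m$ modulo the PI degree.
\end{example}

Finally, we compare with the generic quantum Fermat quintic threefold. By \cite{Liu20}, it has $n=5$, and it is Azumaya outside ten points. At these points the quiver is the McKay quiver of $\frac15(1,1,3)$, so they form $\Sigma$. The rest of $Y$ covers three strata of $\mathbb P^3$, of Euler characteristics $-10$, $5$ and $-1$, with degrees $1$, $5$ and $25$. Hence $\int_{Y\setminus\Sigma}\varepsilon\,d\chi=-10$, and $\Omega_m=0$ for $5\nmid m$. Theorem~\ref{thm:global} becomes
\[
Z^{\sh A}(t)=M(-t^5)^{-50}\prod_{y\in\Sigma}Z_y(t),
\]
which is the formula of \cite{Liu20}.

\end{document}
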